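# Cut Points and Frontiers of Quasi-Every Brownian Path

Claude

*Autonomous unpublished manuscript*

**Summary.** Quasi-every Brownian path in $\mathbb R^d$ has a cut point exactly when $d\ge3$; in the plane, Burdzy's theorem fails on a set of positive capacity. In contrast, the frontier of quasi-every planar path has Hausdorff dimension $4/3$, and its local cut points have dimension $3/4$. We settle both questions for the slices of a Brownian sheet with any number of parameters.

**2020 Mathematics Subject Classification.** Primary 60J65; Secondary 60G17, 60G60, 60J45.

## §1. Introduction

Let $f:[0,1]\to\mathbb R^d$ be continuous. A time $t\in(0,1)$ is a **cut time**, and $f(t)$ a **cut point**, if
$$f[0,t)\cap f(t,1]=\varnothing .$$
They are called **local** if this holds after $f$ is restricted to some interval around $t$. For $d=2$, the **frontier** of $f$ is the boundary of the unbounded component of the complement of $f[0,1]$, and $t$ is a **frontier time** if $f(t)$ lies on it.

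Almost every Brownian path has a cut time if $d\ge2$ (Burdzy [1]), and none if $d=1$ ([3]). In the plane, the cut points have dimension $3/4$ and the frontier has dimension $4/3$, the value conjectured by Mandelbrot. These are theorems of Lawler [11, 12] and of Lawler, Schramm and Werner [13, 14]. We determine which of these statements remain true when null sets are replaced by sets of capacity zero in Wiener space.

Fix $N\ge1$. Let $W$ be the $\mathbb R^d$-valued Brownian sheet with $N+1$ parameters $({\bf s},t)$. Its **slices** are the paths
$$W_{\bf s}(t)=W({\bf s},t),\qquad 0\le t\le1,\quad {\bf s}\in(0,\infty)^N .$$
For $N=1$, the process $r\mapsto e^{-r/2}W_{e^r}$ is the Ornstein–Uhlenbeck process on Wiener space. A dilation-invariant property therefore holds for **quasi-every** path, in the sense of Fukushima [4], exactly when a.s. all slices have it.

**Theorem 1.1.** *The probability that every slice has a cut time is one if*
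$$d\ge\max(N+2,\,2N),$$
*and zero otherwise. In particular, quasi-every Brownian path in $\mathbb R^d$ has a cut point if and only if $d\ge3$.*

**Theorem 1.2.** *Let $d=2$. Almost surely, for all ${\bf s}\in(0,\infty)^N$ at once, the frontier of $W_{\bf s}$ has Hausdorff dimension $4/3$ and the set of its local cut points has Hausdorff dimension $3/4$.*

Earlier quasi-sure theorems deal with oscillations, level sets and multiple points; see [4, 9, 18] and the survey [8]. The closest is that of Lyons [16]: quasi-every path is self-avoiding if and only if $d\ge6$. We know of no earlier treatment of cut points for $2\le d\le5$, or of the frontier.

Two difficulties arise. Being a cut point or a frontier point is a constraint at all scales, and a change of ${\bf s}$ perturbs all scales by the same relative amount. We answer this by constructing a large set of times that serve a whole box of values of ${\bf s}$. Also, a slice loses all its cut times if it revisits both of its endpoints. The dimension $d=N+2$ is critical for this event, and we treat it with multiparameter martingales.

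Section 2 states the quantitative result behind both theorems. Its lower bound occupies Sections 3 and 4, and its upper bound Section 5. Theorem 1.2 is deduced in Section 6, and Theorem 1.1 in Sections 7 and 8. Section 9 lists some questions. The letters $c,C$ denote positive constants that may change. Four constants are fixed:

- $c_1$ in Theorem 2.1;
- $c_2$ in Lemma 2.2;
- $c_3$ in Lemma 6.1;
- $c_4$ in Lemma 8.1.

## §2. The Quantitative Result

Put
$$B=W_{(1,\dots,1)},\qquad V_{\bf s}=W_{\bf s}-B,\qquad Q_\delta=[1,1+\delta]^N .$$
The process $V=(V_{\bf s})_{{\bf s}\in Q_\delta}$ is independent of $B$, and we measure it in the supremum norm over $Q_\delta$. In the variable $t$, the pair $(B,V)$ has stationary independent increments and Brownian scaling. We extend it to $t<0$ when convenient.

Scaling in ${\bf s}$ carries statements about $Q_\delta$ to the boxes ${\bf s}_0Q_\delta$ (coordinatewise product). Countably many such boxes cover $(0,\infty)^N$, and $O(\delta^{-N})$ of them cover $[1,2]^N$.

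Until the end of §6, except in Lemma 2.2, we work in $\mathbb R^2=\mathbb C$. Write $D(z,r)$ for a closed disc, and set
$$p_1=-i,\qquad p_2=i,\qquad K_j=D(p_j,3/2).$$
We treat two cases together:

- **Case (C)**, cut points: $\xi=5/4$ and $p_*=p_2$.
- **Case (F)**, the frontier: $\xi=2/3$ and $p_*=p_1$.

Let $\Pi$ be the open disc of radius $1/10$ about $p_*$. For a time interval $I=[a,b]$, define
$$r_I=\sqrt{b-a},\quad \varphi_I(z)=B(a)+r_I(z-p_1),\quad K_j(I)=\varphi_I(K_j),\quad y_I=\varphi_I^{-1}(B(b)).$$

Given $\alpha,\varepsilon,\delta>0$, call $I$ **good** if $B(I)\subset K_1(I)\cup K_2(I)$ and the middle third of $I$ contains a compact set $E$ such that $\dim E\ge\alpha$, $B(E)\subset K_2(I)$, and the following holds for every $t\in E$.

In Case (C),
$$|W_{\bf s}(v)-W_{\bf s}(u)|\ge\varepsilon\sqrt{v-u}\qquad(a\le u\le t\le v\le b,\ {\bf s}\in Q_\delta).\tag{2.1}$$
In Case (F), there is a curve $\gamma_t$ from $B(t)$ to infinity, lying in the union of $K_2(I)$ and the vertical ray above $\varphi_I(p_2)$, such that
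$${\rm dist}\big(W_{\bf s}(u),\ \gamma_t+V_{\bf s}(t)\big)\ge\varepsilon\sqrt{|u-t|}\qquad(u\in I,\ {\bf s}\in Q_\delta).\tag{2.2}$$
Goodness depends only on the increments of $(B,V)$ in $I$.

**Theorem 2.1.** *In both cases the following hold.*

*(i) For each $\alpha\in(0,1-\xi/2)$ there are $\varepsilon,\delta,c_1>0$ such that, for all $I$ and all $y\in\Pi$,*
$$\mathbb P(I\text{ is good}\mid y_I=y)\ge c_1 .$$

*(ii) Almost surely, the set of times that are local cut times (Case (C)), or frontier times (Case (F)), of at least one slice has dimension at most $1-\xi/2$.*

**Remark 2.1.1.** On a good interval, $|W_{\bf s}(t)-W_{\bf s}(t')|\ge\varepsilon|t-t'|^{1/2}$ for $t,t'\in E$. Hence $\dim W_{\bf s}(E)\ge2\alpha$ for all ${\bf s}\in Q_\delta$.

We shall often use the fact that no time has large oscillations at most scales. Here $d$ is arbitrary. Let $Z$ be either $\delta^{-1/2}V$ with $\delta\le1$, or $(W_{\bf s})_{{\bf s}\in[0,3]^N}$ with the supremum norm. Put
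$$\omega_Z(t,h)=\sup_{|u|\le h}\|Z(t+u)-Z(t)\| .$$
Since $V$ is a sum of $2^N-1$ Brownian sheets, each with a side of length $\delta$, we have, uniformly in $\delta$,
$$\mathbb P\big(\omega_Z(t,h)>x\sqrt h\,\big)\le Ce^{-cx^2}.\tag{2.3}$$

**Lemma 2.2.** *There is $c_2=c_2(N,d)$ such that for every $n\ge1$, outside an event of probability at most $2^{-6Nn}$,*
$$\sum_{k=1}^n2^k\omega_Z(t,4^{-k})\le c_2n\qquad\text{for all }t\in[0,1].$$

**Proof.** Fix $t_0\in4^{-n}\mathbb Z\cap[0,1]$. For $j\le n$, let $2^{-j}\zeta_j$ be the sum of the oscillations of $Z$ on the two components of $\{4^{-j}\le|t-t_0|\le4^{1-j}\}$. Let $2^{-n-1}\zeta_{n+1}$ be the oscillation on $\{|t-t_0|\le4^{-n}\}$.

If $|t-t_0|\le4^{-n}$, then $\omega_Z(t,4^{-k})\le\sum_{j\ge k}2^{-j}\zeta_j$. So the sum in the lemma is at most $2\sum_j\zeta_j$. The $\zeta_j$ are independent, and $\mathbb Ee^{\zeta_j}\le C$ by (2.3). Apply the exponential Chebyshev inequality and sum over $t_0$. ∎

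## §3. Proof of the Lower Bound: Part 1

Call a pair of compact sets $X,Y$ **open** in a given annulus if they are disjoint (Case (C)), or if some curve joins the two boundary circles without meeting $X\cup Y$ (Case (F)).

We use the following theorem from [13, 14]; see [15, §1] for this formulation. If $X,Y$ are independent Brownian motions, started uniformly on the unit circle and stopped at radius $R$, then
$$\mathbb P\big(X,Y\text{ are open in }\{1\le|z|\le R\}\big)=R^{-\xi+o(1)}.\tag{3.1}$$

The part of such a path after its last visit to the inner circle is an **upcrossing**. We recall two facts from [15, §2]. The law of an upcrossing is invariant under time reversal combined with $z\mapsto R/z$. Also, an upcrossing to radius $R'>R$ consists of an upcrossing to radius $R$, followed by a Brownian motion conditioned to reach radius $R'$ before radius $1$.

Take two independent upcrossings of $\{1\le|z|\le e^\ell\}$, with $\ell$ an integer. Enlarge each by the discs $D(z,\theta|z|)$ about its two endpoints $z$. Let $A_\theta(\ell)$ be the event that the enlarged sets are open. The next lemma is a crude form of the separation estimates in [11, 15].

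**Lemma 3.1.** *For some $\theta>0$, we have $\limsup_{\ell\to\infty}\ell^{-1}\log\mathbb P(A_\theta(\ell))\ge-\xi$.*

**Proof.** Let $a(\ell)$ be the probability that the upcrossings themselves are open. By (3.1), $a(\ell)\ge e^{-\xi\ell-o(\ell)}$. Let $b(\ell)$ be the corresponding probability when discs are added at the outer endpoints only.

Fix $0<\kappa<e^{-\xi}$, let $\ell\ge2$, and continue the upcrossings to radius $e^{\ell+1}$. Until it leaves $D(z,|z|/2)$, the continuation from an endpoint $z$ has density at most $2$ with respect to Brownian motion. So for small $\theta$, with conditional probability at least $1-\kappa$, both continuations make a loop in $D(z,|z|/2)$ that surrounds $D(z,3\theta|z|)$.

A curve from the unit circle that avoids such a loop cannot enter the surrounded disc. Apply this to the other upcrossing in Case (C), and to the joining curve in Case (F). If both loops occur and the longer upcrossings are open, then the shorter ones are open even with their outer discs. Therefore
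$$a(\ell+1)\le b(\ell)+\kappa\,a(\ell).$$
If $b$ decayed at an exponential rate greater than $\xi$, so would $a$. Hence $\limsup\ell^{-1}\log b(\ell)\ge-\xi$.

By reversal, the same holds with discs at the inner endpoints only, after $\theta$ is halved. Now repeat the argument with those inner discs attached throughout. ∎

Let $L$ be a multiple of $3$. Divide the middle third of $I=[a,b]$ into $L/3$ intervals of length $|I|/L$, the **children** of $I$. For a child $J=[a',b']$, consider the following sets.

- In Case (C), $\Gamma_1=B[a,a']$ and $\Gamma_2=B[b',b]$.
- In Case (F), $\Gamma_1=B[a,a']\cup B[b',b]$, and $\Gamma_2$ is a curve from $\varphi_J(p_2)$ to $\varphi_I(p_2)$.

Say that $J$ is **$\varepsilon$-linked** to $I$ if $y_J\in\Pi$ and (for some choice of $\Gamma_2$ in Case (F))
$$\Gamma_j\cup K_j(J)\subset{\rm int}\,K_j(I)\qquad(j=1,2),\tag{3.2}$$
$${\rm dist}\big(\Gamma_1,\Gamma_2\cup K_2(J)\big)>\varepsilon r_I,\qquad{\rm dist}\big(\Gamma_2,K_1(J)\big)>\varepsilon r_I .\tag{3.3}$$

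**Lemma 3.2.** *Let $\eta>0$. There are arbitrarily large $L$, and for each of them an $\varepsilon>0$, such that for every child $J$ of $I$ and every $y\in\Pi$,*
$$\mathbb P(J\text{ is }2\varepsilon\text{-linked to }I\mid y_I=y)\ge L^{-\xi/2-\eta}.$$

**Proof.** Choose a large $\ell$ with $\mathbb P(A_\theta(\ell))\ge R^{-\xi-\eta}$, where $R=10e^\ell$. Take $L\sim R^2(\log R)^{3/2}$ and put $\lambda=\sqrt L$.

Use coordinates in which $|J|=1$ and $\varphi_J$ is the identity. For now we do not condition on $y_I$. At constant cost, $y_J\in\Pi$. Let $X$ be $B$ run backward from $a'$, and let $Y$ be $B$ run forward from $b'$. Given $y_J$, these are independent Brownian motions from $p_1$ and $y_J$. They reach the ends of $I$ at times $T_1,T_2\in[L/3,2L/3]$.

Split each of $X,Y$ into an initial piece, its first upcrossing of $\{10\le|z|\le R\}$, and a final piece. Suppose the upcrossings satisfy $A_\theta(\ell)$, dilated by $10$.

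*Guides.* Give $X$ colour 1. In Case (C), give $Y$ colour 2. In Case (F), give $Y$ colour 1, and give colour 2 to a joining curve in the annulus that avoids the enlarged upcrossings. On each boundary circle, we can choose the arguments of the endpoints so that the one of colour 2 exceeds each one of colour 1 by an amount in $[\theta,2\pi-\theta]$.

Attach a guide curve to every endpoint. From an outer endpoint of colour $j$, the guide runs radially to radius $2R$. Between radii $2R$ and $3R$ its argument changes linearly to $-\pi/2$ if $j=1$, and to $\pi/2$ if $j=2$. It then runs radially to $\lambda p_j$. From an inner endpoint, do the same with radii $10,8,6$ and finish at $p_j$. For $Y$, add the segment from $p_*$ to $y_J$.

The differences of arguments stay in $[\theta,2\pi-\theta]$. Hence there is $\theta'>0$, depending only on $\theta$, with the following property. Suppose the initial pieces stay within $\theta'$ of their guides, and the final pieces within $\theta'R$ of theirs. Then they meet the annulus only inside the attached discs, the two colours are disjoint, colour 1 misses $K_2$, and colour 2 misses $K_1$.

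*Cost of the initial pieces.* Let $p_R$ be the heat kernel killed at radius $R$, and let $\sigma$ be the uniform law on $\{|z|=10\}$. By the last-exit decomposition, the initial piece from $x$ has duration in $du$ and endpoint in $dz$ with probability
$$\frac{\pi}{\log(R/10)}\,p_R(u,x,z)\,du\,\sigma(dz).$$
Given $(u,z)$, it is a bridge in the disc, independent of the upcrossing from $z$. Restricting to $u\in[1,2]$ shows that each initial piece can be made to follow its guide at the cost of a factor $c/\log R$.

*Cost of the final pieces.* By the Cameron–Martin formula and the small-ball estimate, Brownian motion follows a curve of length $l$ to within $r\le l$, in time $lr$, with probability at least $e^{-Cl/r}$. Following the outer guides thus costs $\exp(-C(\log R)^{3/4})$ and takes time $o(L)$.

An upcrossing lasts longer than $L/10$ with probability at most $C\exp(-c(\log R)^{3/2})$, which is negligible. At a further constant cost, after following their guides, $X$ stays in $D(\lambda p_1,\lambda/100)$ until time $T_1$, and $Y$ stays in $D(\lambda p_*,\lambda/100)$ until time $T_2-L/10$. All the requirements together have probability at least $R^{-\xi-\eta-o(1)}$.

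*Conditioning.* Let $y\in\overline\Pi$. The condition $y_I=y$ says that $Y(T_2)=X(T_1)+\lambda(y-p_1)$, a point of $D(\lambda p_*,\lambda/8)$. The density for the last stretch of $Y$ to arrive there without leaving $D(\lambda p_*,\lambda/5)$ is at least $c/L$. The unconditional density of $Y(T_2)-X(T_1)$ is at most $1/L$. So conditioning costs only a constant.

In Case (F), extend the outer guide of colour 2 by a segment to $\varphi_I(p_2)$. Since $|\varphi_I(z)-\lambda z|\le\lambda/100$, (3.2) holds for large $R$. We have shown that
$$\mathbb P(J\text{ is }0\text{-linked to }I\mid y_I=y)\ge2L^{-\xi/2-\eta}\qquad(y\in\overline\Pi).$$

Finally, being $2\varepsilon$-linked is an open condition on the path. Its conditional probability is therefore lower semicontinuous in $y$, and it increases to the probability above as $\varepsilon\downarrow0$. Compactness of $\overline\Pi$ gives one $\varepsilon$ for all $y$ and all the finitely many children. ∎

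## §4. Proof of the Lower Bound: Part 2

We prove Theorem 2.1(i). The times we construct are also slow for $V$, in the spirit of Kahane's slow points [5].

By scaling, take the interval to be $I_0=[0,1]$, and condition on $y_{I_0}=y$. Choose $\eta$, $L$ and $\varepsilon\le1/4$ as in Lemma 3.2, with
$$6L^{\alpha-1+\xi/2+\eta}<1.\tag{4.1}$$
Let $\mathcal T_n$ be the $n$th generation of descendants of $I_0$.

For a child $J$ of $I$, let $G(I,J)$ be the event that $J$ is $2\varepsilon$-linked to $I$ and $V$ oscillates by at most $\varepsilon r_I/4$ on each component of $I\setminus J$. For small $\delta$, (2.3) and the independence of $B$ and $V$ give
$$\mathbb P(G(I,J)\mid y_I)\ge p:=\tfrac12L^{-\xi/2-\eta}\qquad\text{on }\{y_I\in\Pi\}.$$
Define weights by $M(I_0)=1$ and
$$M(J)=M(I)\,\frac{{\bf 1}_{G(I,J)}}{\mathbb P(G(I,J)\mid y_I)},$$
with $M(J)=0$ if $M(I)=0$. Put
$$E=\bigcap_n\ \bigcup\{H\in\mathcal T_n:M(H)>0\}.$$

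**Lemma 4.1.** *With probability at least some $c_1>0$ that does not depend on $y$, we have $\dim E\ge\alpha$.*

**Proof.** The weight $M(I)$ is a function of $y_I$ and of the increments of $(B,V)$ outside $I$. Given these, $B$ is a bridge on $I$ and the increments of $V$ in $I$ have their original law. So every descendant of $I$ has conditional mean weight $M(I)$. In particular, for $I\in\mathcal T_n$ we have $\mathbb EM(I)=1$ and $\mathbb EM(I)^2\le p^{-n}$.

Let $H,H'$ descend from distinct children $J,J'$ of $I\in\mathcal T_n$. Bound the factors for the steps from $I$ to $J$ and $J'$ by $p^{-1}{\bf 1}\{y_J\in\Pi\}$ and $p^{-1}{\bf 1}\{y_{J'}\in\Pi\}$. Given $y_J,y_{J'}\in\Pi$ and the increments outside $J\cup J'$, the products of the later factors are independent and have mean one. Hence
$$\mathbb E[M(H)M(H')]\le p^{-2}\,\mathbb EM(I)^2\le p^{-n-2}.$$

Let $\nu$ be the uniform probability measure on the Cantor set defined by the $\mathcal T_n$, and put $\mu_m=\sum_{H\in\mathcal T_m}M(H)\,\nu|_H$. Its mean mass is one. Two points of the Cantor set whose last common interval is in $\mathcal T_n$ are at least $\frac23L^{-n-1}$ apart. By (4.1),
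$$\mathbb E\iint\frac{\mu_m(dt)\,\mu_m(dt')}{|t-t'|^\alpha}\le C\sum_n(3/L)^np^{-n}L^{\alpha n}<\infty,$$
uniformly in $m$ and $y$.

By the Paley–Zygmund and Markov inequalities, with probability at least $c_1$ infinitely many $\mu_m$ have mass at least $1/2$ and $\alpha$-energy at most $C$. A weak limit point is a nonzero measure on $E$ of finite $\alpha$-energy. ∎

It remains to check that $I_0$ is good on this event. Let $t\in E$, let $I_n\in\mathcal T_n$ be the intervals containing $t$, and put $r_n=L^{-n/2}$. Write $\Gamma_j^n$ for the sets linking $I_{n+1}$ to $I_n$. By (3.2), the discs $K_j(I_n)$ decrease to $B(t)$ for both $j$, and $B(I_0)\subset K_1(I_0)\cup K_2(I_0)$. Summing oscillations gives
$$\|V(u)-V(t)\|\le\varepsilon r_n/2\qquad(u\in I_n).\tag{4.2}$$

In Case (C), let $u\le t\le v$ with $u\ne v$, and let $I_n$ be the last interval containing both. Then
$$B(u)\in\Gamma_1^n\cup K_1(I_{n+1}),\qquad B(v)\in\Gamma_2^n\cup K_2(I_{n+1}),$$
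and at least one of the two points lies in its $\Gamma_j^n$. By (3.3), $|B(v)-B(u)|>2\varepsilon r_n$. Since $v-u\le r_n^2$, (4.2) gives (2.1).

In Case (F), let $\gamma_t$ consist of $B(t)$, the curves $\Gamma_2^n$, and the vertical ray above $\varphi_{I_0}(p_2)$. Let $u\in I_n\setminus I_{n+1}$. Then $B(u)\in\Gamma_1^n$, and $B(u)\in K_1(I_m)$ for all $m\le n$. The ray is at distance $1/2$ from $K_1(I_0)$. So (3.3) gives ${\rm dist}(B(u),\gamma_t)\ge2\varepsilon r_n$, and (4.2) gives (2.2). This proves Theorem 2.1(i). ∎

## §5. Proof of the Upper Bound

Call two paths **$\theta$-closed** if any two continuous paths within uniform distance $\theta$ of them meet (Case (C)), or have a union containing a closed curve with nonzero winding number about $0$ (Case (F)).

**Lemma 5.1.** *Almost surely, if the paths $X,Y$ of (3.1) are not open, then they are $\theta$-closed for some $\theta>0$.*

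**Proof.** Suppose a planar Brownian motion hits, at a stopping time, a nonconstant curve that is already determined at that time. Fix a model curve that encircles the origin and then crosses itself transversally. By scaling and Blumenthal's law, the motion closely follows arbitrarily small copies of the model, centred at the hitting point. The resulting loops persist under small uniform perturbations, and the curve that was hit must cross them. So the intersection persists too.

Almost surely the terminal points of $X$ and $Y$ are visited only once by the two paths. The observation therefore settles Case (C).

In Case (F), $X\cup Y$ a.s. avoids $0$, and it separates $0$ from infinity. By Eilenberg's criterion, it carries no continuous logarithm. Let $\widetilde X,\widetilde Y$ be continuous logarithms of the two paths. Then one of them meets a nonzero $2\pi i\mathbb Z$-translate of itself, or $\widetilde X$ meets two different such translates of $\widetilde Y$. Conversely, each alternative produces a closed curve with nonzero winding number.

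The logarithms are time-changed Brownian motions, so these intersections persist by the observation above. For a self-intersection, first split the path at a rational time. ∎

**Proof of Theorem 2.1(ii).** Fix a small $\eta>0$. Let $\Lambda=2^l$ and $r_k=\Lambda^{-k}$, and let $A$ be a power of $4$.

For independent Brownian motions $X,Y$ from $0$, let $\tau_k$ be the minimum of $Ar_k^2$ and the time at which $|X|$ reaches $r_k$. Define $\tau_k'$ likewise for $Y$. The **$k$th block** is the pair
$$X[\tau_{k+1},\tau_k],\qquad Y[\tau'_{k+1},\tau'_k].$$
From any point of $D(0,r_{k+1})$, the hitting distribution of the circle of radius $2r_{k+1}$ has density at most $3$ with respect to the uniform law. By (3.1) and Lemma 5.1, we can choose $l\ge1/\eta$ large, then $A$ large and $\theta$ small, so that
$$\mathbb P\big(\text{block }k\text{ is not }\theta r_k\text{-closed}\ \big|\ X[0,\tau_{k+1}],\,Y[0,\tau'_{k+1}]\big)\le\Lambda^{-\xi+\eta}.\tag{5.1}$$

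Fix $a>0$. Let $S$ be the set of $t\in[a,1-a]$ that, for some ${\bf s}\in Q_\delta$, are cut times of $W_{\bf s}$ on $[t-a,t+a]$ (Case (C)), or frontier times of $W_{\bf s}$ (Case (F)).

Divide $[0,1]$ into intervals $[t_0,t_0+h]$ with $h=r_n^2$. For each of them put
$$X(u)=B(t_0-u)-B(t_0),\qquad Y(u)=B(t_0+h+u)-B(t_0+h).$$
Let $t\in[t_0,t_0+h]$, $k\le n$ and $u\le Ar_k^2$. Then $W_{\bf s}(t_0-u)-W_{\bf s}(t)$ and $W_{\bf s}(t_0+h+u)-W_{\bf s}(t)$ differ from $X(u)$ and $Y(u)$ by at most
$$\omega_B(t,h)+\omega_V(t,4Ar_k^2).$$

Discard the bounded number of $k$ with $4Ar_k^2>a$. By Lemma 2.2, the following hold a.s. for all large $n$ and all $t$. The first term is at most $c_2\,l\,n\,r_n$, which is below $\theta r_k/2$ for $k\le(1-\eta)n$. The second term exceeds $\theta r_k/2$ for at most $4c_2\,l\,n\sqrt{A\delta}/\theta$ values of $k$. We choose $\delta$ so that this number is at most $\eta n$.

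Consequently, if $[t_0,t_0+h]$ meets $S$, then at least $(1-3\eta)n$ of its blocks $k\le n$ are not $\theta r_k$-closed. By (5.1), the latter event has probability at most
$$2^n\Lambda^{-(\xi-\eta)(1-3\eta)n}.$$
There are $\Lambda^{2n}$ intervals, so a first-moment covering gives
$$\dim S\le1-\tfrac12(\xi-\eta)(1-3\eta)+\tfrac12\eta\qquad\text{a.s.}$$
Take a countable union over $a$ and over boxes ${\bf s}_0Q_\delta$, and let $\eta\downarrow0$. ∎

## §6. Proof of Theorem 1.2

All slices are Hölder continuous of every order below $1/2$. The upper bounds $4/3$ and $3/4$ therefore follow from Theorem 2.1(ii).

In Case (C), the intervals $[2^{-j-1},2^{-j}]$ are good independently, with probabilities bounded below. So a.s. one of them is good. Remark 2.1.1 and a countable cover by boxes give the lower bound $3/4$.

For the frontier we need a good interval that the rest of the path does not hide, and we need it with probability $1-o(\delta^N)$. Work in Case (F), with $\alpha<2/3$ fixed and $n$ large.

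An **interval of order $k$** is one of the form $[m4^{-k},(m+1)4^{-k}]\subset[0,1]$. The **skeleton** $\mathcal S$ consists of the values of $B$ at the multiples of $4^{-n}$. Put $\rho=2c_2n2^{-n}$ and $\delta_n=2^{-5n}$. By Lemma 2.2 with $2n$ in place of $n$, the small-ball estimate, and (2.3), the following hold outside an event of probability $O(2^{-6Nn})$.

(a) On each interval of order $n$, $B$ stays within $\rho$ of its initial value.

(b) Each time in an interval of order $n$ lies in a subinterval $J$ of some order $k\in[n,2n]$ with ${\rm diam}\,B(J)\le4c_22^{-k}$.

(c) The real parts of the skeleton span a length of at least $2^{-n/2}$.

(d) $|V_{\bf s}(t)|\le4^{-n}/100$ for all $t\le1$ and ${\bf s}\in Q_{\delta_n}$.

Let $S_j$ be the strip $\{|{\rm Re}\,z-10j\rho|\le\rho\}$. Let $U_j$ be the union of the intervals of order $n$ on which $B$ starts within $3\rho$ of the central line of $S_j$. Different $j$ use different intervals. Call $j$ **active** if $B$ starts in $S_j$ on one of them. Under (a) and (c), at least $2^{n/4}$ indices are active, and $B$ visits $S_j$ only during $U_j$.

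Let $J\subset U_j$ have order $k\in[n,2n]$. Let $J'$ be its middle third, and put $r=r_{J'}$ and $z=\varphi_{J'}(0)$.

- $J$ is **exposed** if $J'$ is good, $D(z,5r)\subset S_j$, and every point of $B(U_j\setminus J')\cap S_j$ has imaginary part at most ${\rm Im}\,z-0.6r$.
- $J$ is a **candidate** if there is $w\in S_j$, within $4c_22^{-k}$ of the values of $B$ at both ends of $J$, such that no point of $B(U_j\setminus J)\cap S_j$ is higher than $w$.

**Lemma 6.1.** *Given $B$ outside the interior of $J$, a candidate $J$ is exposed with probability at least $c_3>0$. The constant does not depend on $n$ or $J$.*

**Proof.** Obtain $z_0$ from $w$ by moving up by $4c_22^{-k}+10r$, and sideways by $10r$ in the direction of the central line.

All the relevant distances are $O(r)$. So, with probability bounded below, the bridge over $J$ is at distance less than $r/20$ from $z_0-ir$ at both ends of $J'$, and stays below the height ${\rm Im}\,z_0-0.7r$ on $J\setminus J'$. Then $y_{J'}\in\Pi$ and $|z-z_0|<r/20$, and the two geometric conditions for exposure hold. Given all this, $J'$ is good with probability at least $c_1$. ∎

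If $J$ is exposed, then $B(J')$ meets $K_2(J')$, which lies at height at least ${\rm Im}\,z-r/2$. The highest point of $B(U_j)\cap S_j$ is thus reached only during $J'$. For each $j$, therefore, at most one interval of each order is exposed.

Let $G_j$ be the event that (b) holds within $U_j$. Let $H_j$ be the event that some $J\subset U_j$ is exposed. If $j$ is active and $G_j$ occurs, there is a candidate: apply (b) to a time at which $B(U_j)\cap S_j$ is highest. Hence
$$c_3\,\mathbb P(G_j\mid\mathcal S)\le\sum_J\mathbb P(J\text{ is exposed}\mid\mathcal S)\le(n+1)\,\mathbb P(H_j\mid\mathcal S).$$
It follows that $\mathbb P(G_j\setminus H_j\mid\mathcal S)\le1-c/n$. Given $\mathcal S$, these events are independent for different $j$. So the probability that (a)–(d) hold and no interval is exposed is at most $(1-c/n)^{2^{n/4}}$.

Suppose (a)–(d) hold and $J$ is exposed. Let $E$ be the set attached to $J'$, and let $t\in E$. For $u\notin J'$, the point $B(u)$ is at distance at least $r/10$ from $\gamma_t$. By (d) and (2.2), for every ${\bf s}\in Q_{\delta_n}$ the curve $\gamma_t+V_{\bf s}(t)$ joins $W_{\bf s}(t)$ to infinity and avoids $W_{\bf s}(u)$ for all $u\ne t$. Thus the frontier of $W_{\bf s}$ contains $W_{\bf s}(E)$, which has dimension at least $2\alpha$.

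The probability that some ${\bf s}\in Q_{\delta_n}$ has a frontier of dimension below $2\alpha$ is therefore $O(2^{-6Nn})$. Cover $[1,2]^N$ by $O(2^{5Nn})$ boxes, let $n\to\infty$, and then let $\alpha\uparrow2/3$. Scaling gives the result for all ${\bf s}$. ∎

## §7. Proof of Theorem 1.1: Part 1

From now on $d$ is arbitrary. We first decide when a slice can revisit both of its endpoints. Let $I,I'$ be disjoint nondegenerate compact intervals in $(0,1)$, and define
$$\Phi({\bf s},t,t')=\big(W_{\bf s}(t),\ W_{\bf s}(1)-W_{\bf s}(t')\big),\qquad t\in I,\ t'\in I'.$$

**Proposition 7.1.** *The field $\Phi$ has a zero with positive probability if and only if $d\le N+1$.*

For the critical case we use the method of Khoshnevisan [6] and Khoshnevisan and Shi [10]: bound the conditional mean of an occupation integral from below at a hitting point, and apply Cairoli's maximal inequality. A related critical problem is solved in [2]. Put
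$$O_\varepsilon=\varepsilon^{-2d}\,{\rm Leb}\{x\in[1,3]^N\times I\times I':|\Phi(x)|\le\varepsilon\}.$$

**Lemma 7.2.** *For $\varepsilon\le1/2$ we have $\mathbb EO_\varepsilon\ge c$. Moreover, $\mathbb EO_\varepsilon^2\le C$ if $d\le N+1$, and $\mathbb EO_\varepsilon^2\le C\log(1/\varepsilon)$ if $d=N+2$.*

**Proof.** The $d$ coordinates of $W$ are independent, so we compute variances for one of them. Let $x=({\bf s},t,t')$ and $\bar x=(\bar{\bf s},\bar t,\bar t')$. Consider the functions on $[0,1]$
$$g=a{\bf 1}_{[0,t]}+b{\bf 1}_{[t',1]},\qquad\bar g=\bar a{\bf 1}_{[0,\bar t]}+\bar b{\bf 1}_{[\bar t',1]}.$$
We have $g=a$ near $0$ and $g=b$ near $1$, so $\int g^2\ge c(a^2+b^2)$. Thus $\Phi(x)$ is uniformly nondegenerate, and the first claim follows.

Let $R=[0,{\bf s}]$ and $\bar R=[0,\bar{\bf s}]$ be the corresponding rectangles. The variance of $(a,b)\cdot\Phi(x)-(\bar a,\bar b)\cdot\Phi(\bar x)$ is at least
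$$|R\cap\bar R|\int(g-\bar g)^2+|R\setminus\bar R|\int g^2 .$$
After exchanging $x$ and $\bar x$ if necessary, $|R\setminus\bar R|\ge c|{\bf s}-\bar{\bf s}|$.

The function $g-\bar g$ equals $a-\bar a$ near $0$ and $b-\bar b$ near $1$. Between $t$ and $\bar t$ it differs from $\pm a$ by at most $|a-\bar a|+|b-\bar b|$. The same is true between $t'$ and $\bar t'$, with $\pm b$. So for all $\bar a,\bar b$ the variance is at least
$$c\big(|{\bf s}-\bar{\bf s}|+|t-\bar t|\big)a^2+c\big(|{\bf s}-\bar{\bf s}|+|t'-\bar t'|\big)b^2 .$$
This bounds from below the conditional covariance of $\Phi(x)$ given $\Phi(\bar x)$. Consequently,
$$\mathbb EO_\varepsilon^2\le C\int_{[-2,2]^N}\Big(\int_0^1(\varepsilon^2+|{\bf h}|+u)^{-d/2}\,du\Big)^2d{\bf h}.$$
For $d\ge3$ the integrand is at most $C(\varepsilon^2+|{\bf h}|)^{2-d}$. For $d\le2$ it is at most $C(1+\log^2|{\bf h}|)$. Both remaining claims follow. ∎

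**Proof of Proposition 7.1.** If $d\le N+1$, Lemma 7.2 gives $\mathbb P(O_\varepsilon>0)\ge c$ for all small $\varepsilon$. By compactness, $\Phi$ has a zero with positive probability.

For the converse, projection and scaling reduce us to $d=N+2$ and ${\bf s}\in[1,2]^N$. Let $\varepsilon=2^{-n}$. Let $\mathcal F_{\bf s}$ be generated by the slices $W_{\bf r}$ with ${\bf r}\le{\bf s}$ coordinatewise. This filtration is commuting. Cairoli's inequality ([7, Chapter 1]) gives
$$\mathbb E\Big[\sup_{{\bf s}\text{ rational}}\mathbb E[O_\varepsilon\mid\mathcal F_{\bf s}]^2\Big]\le4^N\,\mathbb EO_\varepsilon^2\le Cn.\tag{7.1}$$

Keep only the part of $O_\varepsilon$ with parameters ${\bf s}+{\bf h}$, ${\bf h}\ge0$. The increment $\Phi({\bf s}+{\bf h},u,u')-\Phi({\bf s},u,u')$ is Gaussian and independent of $\mathcal F_{\bf s}$. Integrating it out gives an explicit lower bound $m({\bf s})$ for $\mathbb E[O_\varepsilon\mid\mathcal F_{\bf s}]$. By Fatou's lemma, $m$ is lower semicontinuous. So (7.1) also bounds the second moment of $\sup m({\bf s})$ over all ${\bf s}\in[1,2]^N$.

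Suppose that $\Phi({\bf s},t,t')=0$ and that the conclusion of Lemma 2.2 holds for $W$. Then, for at least $n/2$ values of $k\le n$,
$$|\Phi({\bf s},u,u')|\le4c_22^{-k}\qquad\text{whenever }|u-t|,\,|u'-t'|\le4^{-k}.$$
For such $k,u,u'$, take ${\bf h}\in[4^{-k},2\cdot4^{-k}]^N$. The increment then has covariance comparable to $4^{-k}$ times the identity. The resulting contribution to $m({\bf s})$ is at least
$$c\,\varepsilon^{-2d}\cdot(\varepsilon2^k)^{2d}\cdot4^{-k(N+2)}=c .$$
Different $k$ use disjoint sets of ${\bf h}$, so $m({\bf s})\ge cn$.

By (7.1) and Chebyshev's inequality, the probability of a zero is at most $C/n+2^{-6Nn}$. Let $n\to\infty$. ∎

We can now prove the negative half of Theorem 1.1. If $d\le N+1$, take $I'$ to the left of $I$. At a zero of $\Phi$, no time before $t$ is a cut time, and neither is any time after $t'$. So the slice has no cut time.

By Orey and Pruitt [17], the $N$-parameter sheet ${\bf s}\mapsto W_{\bf s}(1)$ vanishes somewhere in $(0,\infty)^N$ with positive probability if and only if $d<2N$. At such a zero the slice is a closed loop, and again it has no cut time.

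Thus, for $d<\max(N+2,2N)$, a slice without cut times exists with positive probability. By scaling, the probability that one exists with the first coordinate of ${\bf s}$ below $x$ does not depend on $x$. Blumenthal's law in that coordinate shows that this probability is one.

## §8. Proof of Theorem 1.1: Part 2

Assume now that $d\ge\max(N+2,2N)$, so that $d\ge3$. We must also exclude slices that lose their cut times through infinitely many near returns to an endpoint.

**Lemma 8.1.** *There are $c_4,\delta'>0$ such that for each $T\ge1$ the following has probability at least $c_4$. There is $t\in[1/3,2/3]$ such that, for all ${\bf s}\in Q_{\delta'/T}$:*

- *$t$ is a cut time of $W({\bf s},\cdot)$ on $[0,T]$;*
- *$|W({\bf s},\cdot)|\le6$ on $[0,t]$;*
- *$|W({\bf s},\cdot)|\ge c_4$ on $[t,T]$.*

**Proof.** Impose three requirements:

- $[0,1]$ is good in Case (C) for the first two coordinates.
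- The other coordinates of $B$ have norm at most $1$ on $[0,2/3]$, and at least $20$ at time $1$.
- $|B|\ge10$ on $[1,\infty)$.

By Theorem 2.1(i), independence and transience, they hold together with positive probability. By (2.3), for small $\delta'$ we may also require $\|V\|\le1$ on $[0,T]$, with the norm taken over $Q_{\delta'/T}$. This loses at most half of that probability, uniformly in $T$.

Take $t\in E$. Then $|W({\bf s},\cdot)|\le6$ on $[0,t]$ and $|W({\bf s},\cdot)|\ge9$ on $[1,T]$. Times in $[t,1]$ are covered by (2.1), where $u=0$ gives the lower bound on the norm. ∎

Call $u\in(0,1]$ an **$m$-return** of $f$ if $|f(u)|\le2^{-m}\sqrt u$.

**Lemma 8.2.** *Almost surely, for all large $m$ and all ${\bf s}\in[1,2]^N$, the slice $W_{\bf s}$ has a cut time or has an $m$-return in $[4^{-m^4},1]$.*

**Proof.** Put $a_j=4^{-3mj}$ and $b_j=4^ma_j$. For $1\le j\le m^2$, apply Lemma 8.1 to the increments of $W$ on $[a_j,a_{j-1}]$, with $b_j$ as the unit of time. Here $1\le T\le4^{2m}$. These $m^2$ trials are independent.

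Cover $[1,2]^N$ by $O(4^{2mN})$ boxes ${\bf s}_0Q_{\delta'4^{-2m}}$. Since $4^{2mN}(1-c_4)^{m^2}$ is summable, a.s. for all large $m$ every box has a successful trial. By (2.3), we may also assume that $|W_{\bf s}|\le m\sqrt{a_j}=m2^{-m}\sqrt{b_j}$ on $[0,a_j]$, for all ${\bf s}\in[1,2]^N$ and $j\le m^2$.

Fix ${\bf s}$, take a successful $j$, and let $t$ be the resulting cut time of $W_{\bf s}$ on $[a_j,a_{j-1}]$. On $[t,a_{j-1}]$ the path stays at distance at least $c_4\sqrt{b_j}$ from $W_{\bf s}(a_j)$, so it misses $W_{\bf s}[0,a_j]$. Also $|W_{\bf s}|\le C\sqrt{b_j}$ on $[0,t]$.

If there is no $m$-return in $[4^{-m^4},1]$, then on $[a_{j-1},1]$ we have
$$|W_{\bf s}|>2^{-m}\sqrt{a_{j-1}}=2^m\sqrt{b_j}.$$
Hence $t$ is a cut time on $[0,1]$. ∎

The reversed slices $\widehat W_{\bf s}(u)=W_{\bf s}(1)-W_{\bf s}(1-u)$ have the same joint law as the slices.

**Lemma 8.3.** *Almost surely, for all large $m$, there is no ${\bf s}\in[1,2]^N$ such that $W_{\bf s}$ has $m$-returns $u_1,u_2$ and $\widehat W_{\bf s}$ has an $m$-return $u_3$, with*
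$$u_2,u_3\ge4^{-2m^4},\qquad16u_2\le u_1,\qquad4u_1+u_3\le1 .$$

**Proof.** Define $k_i$ by $4^{-k_i}<u_i\le4^{1-k_i}$. There are $O(m^{12})$ possible triples. We have $k_2\ge k_1+2$ and $u_3\le1-4^{1-k_1}$.

Replace ${\bf s}$ by a nearby point of the grid $4^{-m}\mathbb Z^N$. By (2.3) and the Borel–Cantelli lemma, for large $m$ the three values then have norms at most $Cm2^{-m}2^{-k_i}$.

For a Brownian motion $\beta$ in $\mathbb R^d$ and any $x$,
$$\mathbb P\big(|x+\beta(u)|\le r\text{ for some }u\ge h\big)\le C(r/\sqrt h)^{d-2}.$$
Apply this first to $u_2$. Next apply it to $u_1$, given the path up to time $4^{-1-k_1}$. Finally apply it to $u_3$, which involves only the increments after time $4^{1-k_1}$. Summing over grid points and triples gives the bound
$$C\,4^{mN}m^{12}\,(m2^{-m})^{3(d-2)}.$$
This is summable in $m$, because $3(d-2)\ge3N>2N$. ∎

**End of the proof of Theorem 1.1.** By scaling, it suffices to treat ${\bf s}\in[1,2]^N$. We discard the null sets of Lemmas 8.2 and 8.3, both as stated and with $W$ and $\widehat W$ exchanged. Since $d\ge2N$, a.s. $W_{\bf s}(1)\ne0$ for all ${\bf s}$, by [17].

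Suppose both $W_{\bf s}$ and $\widehat W_{\bf s}$ vanish somewhere in $(0,1]$. Then $W_{\bf s}(t)=0$ and $W_{\bf s}(t')=W_{\bf s}(1)$ for some $t>0$ and $t'<1$. As $W_{\bf s}(1)\ne0$, the times $t,t'$ are distinct and lie in $(0,1)$. Proposition 7.1, applied to all rational $I,I'$, shows that a.s. no such ${\bf s}$ exists.

Now suppose that $W_{\bf s}$, and hence $\widehat W_{\bf s}$, has no cut time. By symmetry we may assume that $W_{\bf s}$ has no zero in $(0,1]$. By Lemma 8.2, for all large $m$ it has a largest $m$-return $t_m\ge4^{-m^4}$. Since there are no zeros, $t_m\downarrow0$.

If $t_{m+1}\le t_m/16$ for infinitely many $m$, take $u_1=t_m$ and $u_2=t_{m+1}$ for those $m$. Otherwise, for each large $m$, take $u_1=t_m$, and let $u_2$ be the first later term of the sequence that is at most $t_m/16$. Then $u_2\ge t_m/256$. In both cases $u_1,u_2$ are $m$-returns, with $16u_2\le u_1$ and $u_2\ge4^{-2m^4}$.

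Lemma 8.2 also gives an $m$-return $u_3\ge4^{-m^4}$ of $\widehat W_{\bf s}$. Since $\widehat W_{\bf s}(1)\ne0$, these times stay away from $1$ as $m\to\infty$. So $4u_1+u_3\le1$ for large $m$. This contradicts Lemma 8.3, and every slice has a cut time. ∎

## §9. Epilogue

**9.1.** For $d=3$, do the local cut points of every slice have the almost sure dimension found in [11]? The argument of §5 does not apply, because intersections of curves in space can be removed by small perturbations.

**9.2.** Let $d=2$ and $N=1$. Which compact sets of parameters contain, with positive probability, a slice without cut times? The estimate in Lemma 7.2 suggests positive capacity for the kernel $\log^2(1/|s-s'|)$ as the criterion. We have not proved this.
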